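\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}

\title[Chromatic symmetric functions are Schur positive in the bulk]{Chromatic symmetric functions of sparse graphs are Schur positive in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
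The conjecture of Stanley and Gasharov that claw-free graphs have Schur positive chromatic symmetric functions was disproved in 2026. We show that its conclusion nevertheless holds, for every graph, on a large and explicit set of shapes. If $G$ has $n$ vertices and maximum degree $\Delta$, then the coefficient of $s_\lambda$ in $X_G$ is positive whenever all rows and columns of $\lambda$ have length at most $cn/\Delta$, where $c>0$ is an absolute constant. In particular, almost all Schur coefficients of $X_G$ are positive when $\Delta\le c\sqrt n/\log n$. We also show that the terms of $X_G$ with all exponents at most $cn/\Delta$ form a Lorentzian polynomial. All three thresholds are sharp up to the value of $c$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph on the vertex set $V=\{1,\ldots,n\}$. Its {\em chromatic symmetric function}, defined by Stanley \cite{St95}, is
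\[
X_G({\bf x})=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. Much of the work on $X_G$ concerns the signs of its Schur coefficients $[s_\lambda]X_G$. For almost thirty years this work was guided by the following statement about graphs with no induced $K_{1,3}$.

\begin{conjecture}[Stanley--Gasharov \cite{St98}]\label{conj:SG}
For a claw-free graph $G$, every coefficient $[s_\lambda]X_G$ is nonnegative.
\end{conjecture}

Matherne--Morales \cite{MM} and Prajapati \cite{Pr} refuted Conjecture~\ref{conj:SG} with two line graphs on $12$ vertices, and Wang--Zhang--Zhao \cite{WZZ} extended these to infinite families. This leaves the question of how much of the predicted positivity is true, and where the negative coefficients can be.

One can restrict either the graph or the shape. On the side of graphs, positivity is known for claw-free incomparability graphs \cite{Ga,Hi}, for proper circular arc graphs \cite{Va}, and most recently for all claw-free graphs with no induced net \cite{PP}. Much less is known on the side of shapes. Kaliszewski \cite{Ka} showed that hook coefficients are nonnegative for every graph, and no other shape has this property \cite{WZ}. Bayer--Castellano--Celano \cite{BCC} proved Conjecture~\ref{conj:SG} for the shapes $(\lambda_1,\lambda_2,1,\ldots,1)$. These results cover $O(n^2)$ of the partitions of $n$.

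Our main result covers almost all partitions when $G$ is sparse, and it does not need $G$ to be claw-free. Throughout, $G$ has $m\ge1$ edges and maximum degree $\Delta$. We write $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$, and $\cont(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\begin{theorem}\label{thm:schur}
There is an absolute constant $c>0$ with the following property. Let $G$ be any graph, and let $\lambda\vdash n$ satisfy $\rho:=\max(\lambda_1,\lambda_1')\le cn/\Delta$. Then $[s_\lambda]X_G>0$. More precisely,
\[
[s_\lambda]X_G=f^\lambda\exp\left(-\frac{2m\cont(\lambda)}{n^2}+O\left(\frac{\Delta^2\rho^2}{n}\right)\right).
\]
\end{theorem}

Thus a negative Schur coefficient requires a row or a column longer than $cn/\Delta$. The order $n/\Delta$ cannot be improved, even for connected line graphs (Example~\ref{ex:rows}). If $\Delta$ is bounded and $\rho$ is of order $\sqrt n$, the theorem determines $[s_\lambda]X_G$ up to a constant factor. Since $\sum_\lambda f^\lambda[s_\lambda]X_G=n!$, the second part of the next statement says that the negative part of $X_G$ is superexponentially small.

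\begin{corollary}\label{cor:almost}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] For all but a fraction $o(1)$ of the partitions $\lambda\vdash n$, we have $[s_\lambda]X_G>0$ for every graph $G$ with $\Delta\le c\sqrt n/\log n$.
\item[(b)] For fixed $\Delta$, the sum of $f^\lambda\,|[s_\lambda]X_G|$ over the negative coefficients is at most $n!\,n^{-(c/\Delta-o(1))n}$.
\end{enumerate}
\end{corollary}

Matherne and Morales also refuted Monical's conjecture that a Schur positive $X_G$ has saturated Newton polytope (SNP) in any number of variables. A much stronger property than SNP is due to Br\"and\'en and Huh \cite{BH}. A homogeneous polynomial of degree $n$ with nonnegative coefficients is {\em Lorentzian} if its support is M-convex and each of its partial derivatives of order $n-2$ is a quadratic form with at most one positive eigenvalue. Matherne--Morales--Selover \cite{MMS} proved that $X_G$ is Lorentzian for the graphs of abelian Dyck paths. We show that every graph has this property below the threshold of Theorem~\ref{thm:schur}. Let $X_G^{\le\rho}(x_1,\ldots,x_k)$ be the sum of the terms of $X_G(x_1,\ldots,x_k)$ in which all exponents are at most $\rho$.

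\begin{theorem}\label{thm:lorentz}
There is an absolute constant $c>0$ such that $X_G^{\le\rho}(x_1,\ldots,x_k)$ is Lorentzian for every graph $G$, every positive integer $\rho\le cn/\Delta$, and every $k\ge n/\rho$.
\end{theorem}

In particular, in this range the number of proper colorings with prescribed color class sizes is log-concave as vertices are transferred from one class to another.

In Section~\ref{sec:cluster} we show that $\langle X_G,F\rangle>0$ whenever $F$, viewed as a polynomial in the power sums, has a suitably bounded logarithm on a certain polydisc. In Section~\ref{sec:schur} we verify this condition for Schur functions and deduce Theorem~\ref{thm:schur}. Theorem~\ref{thm:lorentz} is proved in Section~\ref{sec:lorentz}, and Section~\ref{sec:examples} contains the examples that show sharpness. We do not characterize the Schur positive graphs, which is a problem raised in \cite{MM}, and our value of $c$ is very small.

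\subsection{Related work}\label{sec:related}
The Hajnal--Szemer\'edi theorem \cite{HS} gives a proper coloring with $\Delta+1$ classes of nearly equal size, and Theorem~\ref{thm:schur} can be read as a Schur analogue of it, up to a constant. Section~\ref{sec:cluster} adapts the polymer expansion that Sokal \cite{So} used to bound chromatic roots, together with Dobrushin's inductive argument \cite{Do}. Replacing a factorial by a Gamma integral is a device familiar from rook theory.

Section~\ref{sec:schur} starts from the Stanley--F\'eray character formula, in the form given by F\'eray and \'Sniady \cite{FS}. The genus expansion for cumulants of characters is studied in \cite{Sn}. Teyssier \cite{Te} recently obtained uniform upper bounds for characters, proving a conjecture of Moore and Russell. Upper bounds alone do not suffice here, because $[s_\lambda]X_G$ is an alternating sum of characters that can be far smaller than its terms. A zero-free region similar in spirit to our Proposition~\ref{prop:zerofree} was conjectured for the Harish-Chandra--Itzykson--Zuber integral by Goulden, Guay-Paquet and Novak \cite{GGN}.

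\section{A criterion for positivity}\label{sec:cluster}

Our notation for symmetric functions follows \cite[Chapter 7]{EC2}. Fix a positive integer $\rho$ and put
\[
\theta=\frac{\Delta\rho}{n},\qquad \varepsilon=10^{-8},\qquad
\D_\rho=\left\{(p_2,\ldots,p_n)\in\mathbb C^{n-1} : |p_k|\le(\varepsilon/\rho)^{k-1}\text{ for all }k\right\}.
\]
Note that $n\ge1/\theta$, so $n$ is large whenever $\theta$ is small. Also $m\le n\Delta/2$, so $m\rho/n\le n\theta$.

A {\em block} is a set $B\subseteq V$ with $|B|\ge2$. Let $w(B)=\sum_A(-1)^{|A|}$, where $A$ runs over the edge sets of the connected spanning subgraphs of $G[B]$. Stanley's power sum expansion \cite[Theorem 2.5]{St95} reads
\begin{equation}\label{eq:power}
X_G=\sum_{\mathcal B}p_1^{\,n-|\bigcup\mathcal B|}\prod_{B\in\mathcal B}w(B)\,p_{|B|},
\end{equation}
where $\mathcal B$ runs over the sets of pairwise disjoint blocks.

If $G[B]$ is connected, then $|w(B)|$ is the value of its Tutte polynomial at $(1,0)$, which is at most its number of spanning trees. Otherwise $w(B)=0$. There are at most $4^{k-1}$ rooted plane trees with $k$ vertices, and each has at most $\deg(v)\Delta^{k-2}$ embeddings in $G$ that send the root to $v$. Hence
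\begin{equation}\label{eq:trees}
\sum_{B\ni v,\ |B|=k}|w(B)|\le4^{k-1}\deg(v)\Delta^{k-2}.
\end{equation}

Put $\partial_B=|B|\,\partial/\partial p_{|B|}$. For a function $\Psi(p_2,\ldots,p_n)$ that is analytic near $0$, define
\[
\Xi_\Psi(t,z)=\sum_{\mathcal B}\Big(\prod_{B\in\mathcal B}w(B)\,z^{|B|-1}t^{-|B|}\,\partial_B\Big)\Psi(0),\qquad \Xi_\Psi(t)=\Xi_\Psi(t,1).
\]
Let $T$ be a random variable with density $t^ne^{-t}/n!$ on $t>0$, so that $\E[T^{-j}]=(n-j)!/n!$ for $0\le j\le n$. Multiplication by $p_k$ is adjoint to $k\,\partial/\partial p_k$ for the Hall inner product. Therefore \eqref{eq:power} gives, for each homogeneous symmetric function $F$ of degree $n$,
\begin{equation}\label{eq:gamma}
\langle X_G,F\rangle=n!\;\E[\Xi_\Psi(T)],\qquad\text{where }\Psi=F|_{p_1=1}.
\end{equation}
We write $\E[Y;A]$ for the expectation of $Y$ times the indicator of an event $A$.

\begin{proposition}\label{prop:cluster}
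Suppose that $\theta\le\varepsilon/(4\cdot10^6)$. Let $\Psi=e^L$, where $L$ is analytic near $\D_\rho$, satisfies $L(0)=0$, and has $|L|\le3n$ on $\D_\rho$.
\begin{enumerate}
\item[(a)] For complex $t$ with $|t|\ge n/20$ we have $\Xi_\Psi(t)=e^{\Lambda(t)}$, where $\Lambda$ is analytic and
\[
\Lambda(t)=O\Big(\frac{m\rho}{n}\Big),\qquad
\Lambda(t)=-\frac{2m}{t^2}\,\frac{\partial L}{\partial p_2}(0)+O\Big(\frac{m\rho\theta}{n}\Big).
\]
If $L$ depends analytically on a parameter, then so does $\Lambda$. If $L$ has real Taylor coefficients, then $\Lambda(t)$ is real for real $t$.
\item[(b)] We have $|\E[\Xi_\Psi(T);T<n/10]|\le0.3^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For nonempty $S\subseteq V$, put
\[
\zeta(S)=\sum_{\mathcal B:\ \bigcup\mathcal B=S}\Big(\prod_{B\in\mathcal B}w(B)\,z^{|B|-1}t^{-|B|}\,\partial_B\Big)L(0).
\]
For $U\subseteq V$, let $Z(U)$ be the sum of $\prod_i\zeta(S_i)$ over all sets $\{S_i\}$ of pairwise disjoint nonempty subsets of $U$. A mixed derivative of $e^L$ at $0$ is a sum, over the set partitions of the derivatives taken, of products of mixed derivatives of $L$. Thus $\Xi_\Psi(t,z)=Z(V)$.

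Let $k_1,\ldots,k_j\ge2$. Restrict $L$ to the points $\sum_i y_i(\varepsilon/\rho)^{k_i-1}{\bf e}_{k_i}$ with $|y_i|\le1/j$, where ${\bf e}_k$ is the unit vector of the coordinate $p_k$. These points lie in $\D_\rho$, so Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
\left|\frac{\partial^jL}{\partial p_{k_1}\cdots\partial p_{k_j}}(0)\right|\le3n\,j^j\prod_{i=1}^j(\rho/\varepsilon)^{k_i-1}.
\end{equation}

Put $R=\varepsilon/(2\cdot10^6\,\theta)$, so that $R\ge2$, and let $|z|\le R$ and $|t|\ge n/20$. Define
\[
u(B)=|w(B)|\,|B|\,(R\rho/\varepsilon)^{|B|-1}(40/n)^{|B|}.
\]
Since $160R\theta/\varepsilon=8\cdot10^{-5}$, inequality \eqref{eq:trees} yields
\[
\sum_{B\ni v}u(B)\le\frac{40\deg(v)}{n\Delta}\sum_{k\ge2}k\,(8\cdot10^{-5})^{k-1}\le\frac{\deg(v)}{100\,n\Delta},
\qquad\text{and so}\qquad\sum_Bu(B)\le\frac1{100}.
\]
A set of $j$ disjoint blocks covering $v$ consists of the block containing $v$ and an unordered set of $j-1$ others. Using \eqref{eq:cauchy} and $j^j\le e^jj!$, we get
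\begin{equation}\label{eq:small}
\sum_{S\ni v}2^{|S|}|\zeta(S)|\le\frac{3\deg(v)}{100\,\Delta}\sum_{j\ge1}\frac{j^j}{(j-1)!}\,100^{1-j}\le\eta_v,
\qquad\text{where }\eta_v=\frac{\deg(v)}{10\,\Delta}\le\frac1{10}.
\end{equation}

We claim that $Z(U)\ne0$ and $|Z(U)/Z(U\setminus v)-1|\le\eta_v$ whenever $v\in U$. We have $Z(\varnothing)=1$ and
\[
Z(U)=Z(U\setminus v)+\sum_{v\in S\subseteq U}\zeta(S)Z(U\setminus S).
\]
By induction on $|U|$ we have $|Z(U\setminus S)/Z(U\setminus v)|\le2^{|S|-1}$, so the claim follows from \eqref{eq:small}.

Let $\Lambda(t,z)$ be the sum over $v\in V$ of the principal logarithms of $Z(\{1,\ldots,v\})/Z(\{1,\ldots,v-1\})$. This is a logarithm of $\Xi_\Psi(t,z)$ with the analyticity and reality properties stated in (a). It vanishes at $z=0$, and $|\Lambda(t,z)|\le2\sum_v\eta_v\le m/\Delta$. So its coefficient of $z^d$ has modulus at most $(m/\Delta)R^{-d}$. Its coefficient of $z$ equals that of $\Xi_\Psi(t,z)$, which comes from the edges of $G$ and is $-2mt^{-2}(\partial L/\partial p_2)(0)$. Setting $z=1$ proves (a).

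For (b), take $z=1$. Each term of $t^nZ(V)$ is a constant times a nonnegative power of $t$. For $0<t\le n/10$ we bound each term by its modulus at $t=n/10$. Assigning each set $S_i$ to its least element and using \eqref{eq:small}, we obtain
\[
|t^n\Xi_\Psi(t)|\le(n/10)^n\prod_v(1+\eta_v)\le(0.11\,n)^n.
\]
Now (b) follows from $n!\ge(n/e)^n$ and $0.11\,e<0.3$.
\end{proof}

\begin{corollary}\label{cor:positive}
In Proposition~\ref{prop:cluster}, assume that $L$ has real Taylor coefficients and that $\theta$ is at most a sufficiently small absolute constant. Put $W=\E[e^{\Lambda(T)};T\ge n/10]$. Then
\[
W\ge0.9^n/2\qquad\text{and}\qquad W/2\le\E[\Xi_\Psi(T)]\le2W.
\]
\end{corollary}

\begin{proof}
We have $\Lambda=O(n\theta)$, so we may assume that $|\Lambda|\le n/10$. Part (b) with $\Psi=1$ shows that $T<n/10$ has probability at most $0.3^n$. Hence $W\ge e^{-n/10}(1-0.3^n)\ge0.9^n/2$. Part (b) for the given $\Psi$ now yields the second assertion.
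\end{proof}

\section{Positivity of the Schur coefficients}\label{sec:schur}

For a partition $\lambda$, define the polynomial
\[
\psi_\lambda(p_2,p_3,\ldots)=\frac{|\lambda|!}{f^\lambda}\,s_\lambda\big|_{p_1=1},
\]
which has constant term $1$. The following zero-free region lets us apply Section~\ref{sec:cluster} to $\psi_\lambda$.

\begin{proposition}\label{prop:zerofree}
Let $\lambda$ be a partition of size at most $n$ with at most $\rho$ rows and at most $\rho$ columns. Let $\mu$ be obtained from $\lambda$ by removing a corner. Then $\psi_\lambda\ne0$ and $|\psi_\mu/\psi_\lambda-1|\le1/2$ on $\D_\rho$.
\end{proposition}

The proof has two steps. A genus expansion controls the first $30\rho$ Taylor coefficients of such ratios. We then use these coefficients to build an approximate inverse of the Jacobi--Trudi matrix, and this controls all the remaining ones.

\begin{lemma}\label{lem:maps}
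The number of rooted orientable maps with $k\ge1$ edges and genus $g$ is at most $108^kk^{2g}$.
\end{lemma}

\begin{proof}
Choose a spanning tree and walk around it, starting at the root. For each of the $2k$ half-edges met, record whether the walk descends a tree edge, ascends a tree edge, or passes a half-edge outside the tree. There are at most $9^k$ such records. The map is determined by the record and by the pairing of the $2r$ half-edges outside the tree. Contracting the tree shows that this pairing is a chord diagram of genus $g$.

The numbers $\epsilon_g(r)$ of chord diagrams with $r$ chords and genus $g$ satisfy the Harer--Zagier formula \cite{HZ}:
\[
\sum_g\epsilon_g(r)N^{r+1-2g}=(2r-1)!!\sum_{i\ge0}2^i\binom ri\binom N{i+1}.
\]
Take $N=k$. Since $r\le k$, the right side is at most $(2k)^r3^r2^k$. Therefore $\epsilon_g(r)\le12^kk^{2g}$.
\end{proof}

Fix complex numbers $a_1=1,a_2,a_3,\ldots$ of modulus at most $1$. We regard each $\psi_\lambda$ as a polynomial in one variable $z$ by substituting $p_k=a_k(z/\rho)^{k-1}$. Every point of $\D_\rho$ arises in this way with $z=\varepsilon$. Put $\delta=4\varepsilon$ and $D=30\rho$. For a formal power series $\phi=\sum_d\phi_dz^d$, define
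\[
\|\phi\|_r=\sum_{d\ge0}|\phi_d|\,r^d,\qquad |\phi|_*=\sum_{d\le D}|\phi_d|\,\delta^d.
\]
For a matrix of power series, each of these quantities means the largest row sum of its values on the entries. They are all submultiplicative.

\begin{lemma}\label{lem:low}
Let $\lambda$ have at most $\rho$ rows and columns, and let $\mu$ be obtained from $\lambda$ by removing a corner. Then $|\log(\psi_\lambda/\psi_\mu)|_*\le1/4$.
\end{lemma}

\begin{proof}
For $\sigma,\tau\in S_k$, let $N^\lambda(\sigma,\tau)$ count the functions from $\{1,\ldots,k\}$ to the cells of $\lambda$ that send each cycle of $\sigma$ into a column and each cycle of $\tau$ into a row. The Stanley--F\'eray formula \cite[Theorem 2]{FS} states that for $\pi\in S_k$ with $k\le|\lambda|$,
\[
\frac{|\lambda|!}{(|\lambda|-k)!}\,\frac{\chi^\lambda(\pi)}{f^\lambda}=\sum_{\sigma\tau=\pi}\sgn(\sigma)N^\lambda(\sigma,\tau).
\]
For $k>|\lambda|$ the right side is zero, since the non-injective functions cancel \cite[Section 2.2]{FS}. Let $p_\pi$ be the power sum indexed by the cycle type of $\pi$. The Frobenius formula gives
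\[
\psi_\lambda=\sum_{k\ge0}\frac1{k!}\sum_{\substack{\sigma,\tau\in S_k\\ \sigma\tau\text{ has no fixed point}}}\sgn(\sigma)N^\lambda(\sigma,\tau)\,p_{\sigma\tau}.
\]
The summand is multiplicative over the orbits of $\langle\sigma,\tau\rangle$. By the exponential formula, $\log\psi_\lambda$ is the same sum restricted to transitive pairs with $k\ge1$.

Transitive pairs correspond, $(k-1)!$ to one, to rooted bipartite maps with $k$ edges. The genus $g$ of the map is given by $\cyc(\sigma)+\cyc(\tau)+\cyc(\sigma\tau)=k+2-2g$, where $\cyc$ counts cycles. The pair contributes to the coefficient of $z^d$ with $d=k-\cyc(\sigma\tau)$. We have $d<k\le2d$ and $\cyc(\sigma)+\cyc(\tau)-2=d-2g$, so also $2g\le d$.

A function counted by $N^\lambda$ and not by $N^\mu$ sends one of the $k$ points to the removed corner. That fixes the column of one cycle of $\sigma$ and the row of one cycle of $\tau$. Hence
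\[
0\le N^\lambda(\sigma,\tau)-N^\mu(\sigma,\tau)\le k\rho^{d-2g}.
\]
For $1\le d\le D$ we have $k/\rho\le60$. By Lemma~\ref{lem:maps}, the coefficient of $z^d$ in $\log(\psi_\lambda/\psi_\mu)$ then has modulus at most
\[
\sum_{d<k\le2d}\ \sum_{2g\le d}108^k(k/\rho)^{2g}\le d(d+1)\,108^{2d}\,60^d\le(3\cdot10^6)^d.
\]
Since $3\cdot10^6\,\delta<1/5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zerofree}]
In this proof we evaluate $h_k$, $e_k$ and $s_\nu$ at $p_k=\rho\,a_kz^{k-1}$ for $k\ge1$. By homogeneity $s_\nu=s_\nu^0\psi_\nu$, where $s_\nu^0>0$ is the value at $z=0$. The generating functions for $h_k$ and $e_k$ show that $\sum_k\|h_k\|_\delta$ and $\sum_k\|e_k\|_\delta$ are at most $\exp(\rho\sum_{k\ge1}\delta^{k-1})\le e^{2\rho}$.

Consider the matrix $H=(h_{i-j})$ with $0\le i<2\rho$ and $0\le j<\rho$. The partitions $\nu$ with at most $\rho$ rows and columns correspond to the sets of $\rho$ rows of $H$, through $I(\nu)=\{\nu_i+\rho-i:1\le i\le\rho\}$. Let $H_\nu$ be the submatrix with row set $I(\nu)$. The Jacobi--Trudi identity gives $\det H_\nu=s_\nu$, and $H_\varnothing^{-1}=((-1)^{i-j}e_{i-j})$. In particular,
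\begin{equation}\label{eq:H}
\|H\|_\delta\le e^{2\rho},\qquad\|H_\varnothing^{-1}\|_\delta\le e^{2\rho}.
\end{equation}

The matrix $M=H_\lambda$ is invertible over $\mathbb C[[z]]$. By Cramer's rule, each entry of $HM^{-1}$ is $0$, $1$, or $\pm s_\nu/s_\lambda$, where $I(\nu)$ is obtained from $I(\lambda)$ by exchanging one element. Every such $\nu$ occurs, including $\nu=\mu$. One of $\nu$ and $\lambda$ contains the other, and their sizes differ by less than $2\rho$. So Lemma~\ref{lem:low} gives $|\psi_\nu/\psi_\lambda|_*\le e^{\rho/2}$.

We next compare $s_\nu^0$ with $s_\lambda^0$. At $z=0$ we have $h_k=\rho^k/k!$, and the Vandermonde determinant gives
\[
s_\nu^0=\rho^{-\binom\rho2}\prod_{i\in I(\nu)}\frac{\rho^i}{i!}\prod_{\substack{i,j\in I(\nu)\\ i<j}}(j-i).
\]
For $0\le i<2\rho$ we have $1\le\rho^i/i!\le e^\rho$. The product of the distances from $i$ to $\rho-1$ other integers in this range lies between $2^{1-\rho}(\rho-1)!$ and $(2\rho)^{\rho-1}$, and the quotient of these two bounds is at most $(4e)^\rho$. Therefore
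\begin{equation}\label{eq:s0}
e^{-4\rho}\le s_\nu^0/s_\lambda^0\le e^{4\rho}.
\end{equation}
It follows that $|HM^{-1}|_*\le\rho\,e^{9\rho/2}\le e^{5\rho}$. Writing $M^{-1}=H_\varnothing^{-1}(H_\varnothing M^{-1})$ and using \eqref{eq:H}, we obtain $|M^{-1}|_*\le e^{7\rho}$.

Let $Y$ be the truncation of $M^{-1}$ to degrees at most $D$, so that $\|Y\|_\delta\le e^{7\rho}$. The polynomial matrix $K=1-MY$ is divisible by $z^{D+1}$, and $\|K\|_\delta\le1+e^{9\rho}\le e^{10\rho}$. Hence
\[
\|K\|_{\delta/2}\le2^{-30\rho}e^{10\rho}\le1/2.
\]
Thus $M^{-1}=Y(1-K)^{-1}$ converges for $|z|\le\delta/2$, with $\|M^{-1}\|_{\delta/2}\le2e^{7\rho}$. In particular $\psi_\lambda\ne0$ on this disc.

By \eqref{eq:H} and \eqref{eq:s0} we now have $\|\psi_\mu/\psi_\lambda\|_{\delta/2}\le2e^{13\rho}$. For $|z|\le\varepsilon=\delta/4$, the terms of $\psi_\mu/\psi_\lambda$ of degree greater than $D$ therefore contribute at most $2^{-30\rho}\cdot2e^{13\rho}<0.01$. By Lemma~\ref{lem:low}, the terms of degrees $1,\ldots,D$ contribute at most $e^{1/4}-1<0.29$.
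\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Remove the cells of $\lambda$ one at a time and apply Proposition~\ref{prop:zerofree} at each step. Adding principal logarithms shows that $\psi_\lambda=e^L$, where $L$ is analytic near $\D_\rho$, has real Taylor coefficients, vanishes at $0$, and satisfies $|L|\le n$ on $\D_\rho$. By \eqref{eq:gamma} and Corollary~\ref{cor:positive},
\[
W/2\le[s_\lambda]X_G/f^\lambda\le2W,\qquad\text{where }W=\E[e^{\Lambda(T)};T\ge n/10]>0.
\]
This proves positivity.

It remains to estimate $W$. The coefficient of $p_2$ in $\psi_\lambda$ is $\binom n2\chi^\lambda((1\,2))/f^\lambda=\cont(\lambda)$. Put $\Lambda_*=-2m\cont(\lambda)/n^2$. Since $|\cont(\lambda)|\le n\rho$, we have $|\Lambda_*|\le n\theta$. For $t\ge n/10$, Proposition~\ref{prop:cluster} gives
\[
\Lambda(t)=\Lambda_*\frac{n^2}{t^2}+O(n\theta^2)=\Lambda_*+O(\theta|t-n|+n\theta^2).
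\]
Note that $n\theta^2=\Delta^2\rho^2/n\ge1$, because $\rho^2\ge n$. For $|u|\le1/2$ we have
\[
\E[e^{u(T-n)}]=e^{-un}(1-u)^{-n-1}=e^{O(nu^2+|u|)}.
\]
Applying this with both signs of $u=O(\theta)$ gives $W\le e^{\Lambda_*+O(n\theta^2)}$. On the other hand $\E[(T-n)^2]=n+2$, so $|T-n|\le3\sqrt n$ with probability at least $1/2$. This gives $W\ge e^{\Lambda_*-O(n\theta^2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
By a theorem of Erd\H os and Lehner \cite{EL}, almost all partitions of $n$ satisfy
\begin{equation}\label{eq:EL}
\lambda_1,\lambda_1'=\Big(\frac{\sqrt6}{2\pi}+o(1)\Big)\sqrt n\log n.
\end{equation}
Part (a) follows from this and Theorem~\ref{thm:schur}.

For (b), equation \eqref{eq:power} shows that $|[s_\lambda]X_G|\le2^mf^\lambda$. Put $r=\lceil cn/\Delta\rceil$. By the RSK correspondence, the sum of $(f^\lambda)^2$ over the shapes with a row or column of length at least $r$ counts the permutations with a monotone subsequence of length $r$. There are at most $2\binom nr n!/r!$ of these. So the sum in (b) is at most $2^{m+n+1}n!/r!$, which has the stated form.
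\end{proof}

\begin{remark}
Let $\alpha$ be the independence number of $G$. Then $[s_\lambda]X_G=0$ unless $\lambda_1\le\alpha$. If $G$ is claw-free and regular, counting the edges that leave a largest independent set gives $\Delta\alpha\le2(n-\alpha)$. For such graphs, Theorem~\ref{thm:schur} therefore proves Conjecture~\ref{conj:SG} for all shapes that fit in a square of side $c\alpha/2$.
\end{remark}

\section{The Lorentzian property}\label{sec:lorentz}

For the monomial coefficients we need finer information about one-row shapes. Put $g_j=j!\,h_j|_{p_1=1}$ and $r_j=g_{j+1}/g_j$.

\begin{lemma}\label{lem:row}
We have $r_0=1$. For $1\le j\le\rho$, the function $r_j$ is analytic near $\D_\rho$, and on $\D_\rho$ it satisfies
\[
|r_j-1|\le\frac j{2\rho},\qquad|r_j-r_{j-1}|\le\frac1\rho.
\]
Moreover $r_j(0)=1$ and $(\partial r_j/\partial p_2)(0)=j$.
\end{lemma}

\begin{proof}
Put $u_i=i/r_{i-1}$ for $i\ge1$, and $u_i=0$ for $i\le0$. Newton's identity $(j+1)h_{j+1}=\sum_kp_kh_{j+1-k}$ becomes
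\[
r_j=1+\sum_{k\ge2}p_k\,u_ju_{j-1}\cdots u_{j-k+2}.
\]
This gives the last assertion. Suppose that the two bounds hold for indices less than $j$. Then $|u_i|\le2j$ and $|u_i-u_{i-1}|\le6$ for all $i\le j$. Consequently
\[
|r_j-1|\le\sum_{k\ge2}\Big(\frac{2\varepsilon j}{\rho}\Big)^{k-1}\le\frac j{2\rho},\qquad
|r_j-r_{j-1}|\le\frac{6\varepsilon}{\rho}\sum_{k\ge2}(k-1)(2\varepsilon)^{k-2}\le\frac1\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
For $\mu\in\{0,\ldots,\rho\}^k$ with $|\mu|\le n$, put $\Psi_\mu=\prod_ig_{\mu_i}$. By Lemma~\ref{lem:row} we have $\Psi_\mu=e^{L_\mu}$, where $L_\mu$ is a sum of $|\mu|$ principal logarithms of the $r_j$. Thus $|L_\mu|\le n$ on $\D_\rho$.

\smallskip
{\em The support.} If $|\mu|=n$, then \eqref{eq:gamma} and Corollary~\ref{cor:positive} give
\[
\partial^\mu X_G=\Big\langle X_G,\prod_i\mu_i!\,h_{\mu_i}\Big\rangle=n!\;\E[\Xi_{\Psi_\mu}(T)]>0.
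\]
So the support of $X_G^{\le\rho}$ consists of all $\mu\in\{0,\ldots,\rho\}^k$ with $|\mu|=n$. This set is M-convex.

\smallskip
{\em Reduction to a quadratic form.} Fix $\nu\in\{0,\ldots,\rho\}^k$ with $|\nu|=n-2$. All other derivatives of $X_G^{\le\rho}$ of order $n-2$ vanish. For real vectors $y$ indexed by $J=\{i:\nu_i<\rho\}$, let
\[
q(y)=\sum_{i,j\in J}y_iy_j\,\partial_i\partial_j\partial^\nu X_G.
\]
The Hessian of $\partial^\nu X_G^{\le\rho}$ is obtained from the matrix of $q$ by replacing some nonnegative diagonal entries by zero and adjoining zero rows and columns. It therefore suffices to show that $q\le0$ on the kernel of some linear form.

Let $y$ be a unit vector, and put
\[
\sigma=\sum_iy_i,\qquad A_1=\sum_iy_i(r_{\nu_i}-1),\qquad A_2=\sum_iy_i^2\,r_{\nu_i}(r_{\nu_i+1}-r_{\nu_i}).
\]
Then $q(y)=\langle X_G,F\rangle$ for a symmetric function $F$ of degree $n$ with
\[
F|_{p_1=1}=\Psi_\nu\big((\sigma+A_1)^2+A_2\big)=\frac{\partial^2}{\partial s^2}\,e^{s\sigma+L^{(s)}}\Big|_{s=0},
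\qquad\text{where }L^{(s)}=L_\nu+sA_1+\frac{s^2}2A_2.
\]
We have $\sum_i\nu_i^2\le n\rho$. So Lemma~\ref{lem:row} and the Cauchy--Schwarz inequality give $|A_1|\le\sqrt{n/\rho}$ and $|A_2|\le2/\rho$ on $\D_\rho$. Hence $|L^{(s)}|\le3n$ for $|s|\le\sqrt{n\rho}$, and Proposition~\ref{prop:cluster} provides a function $\Lambda_s(t)$ that is analytic in $s$.

Let $a(t)$ and $b(t)$ be the first and second derivatives of $\Lambda_s(t)$ in $s$ at $s=0$. They are real for real $t$. The function $a=\Xi_{A_1\Psi_\nu}/\Xi_{\Psi_\nu}$ is linear in $y$, and $\Lambda_0$ does not depend on $y$. Apply Cauchy's estimate in $s$ to the two bounds in Proposition~\ref{prop:cluster}(a), noting that $(\partial A_2/\partial p_2)(0)=1$. For $|t|\ge n/20$ we get
\begin{equation}\label{eq:ab}
|a(t)|^2=O\Big(\frac{m^2\rho}{n^3}\Big)=O\Big(\frac{m\theta}n\Big),\qquad b(t)=-\frac{2m}{t^2}+O\Big(\frac{m\theta}{n^2}\Big).
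\end{equation}

Let $\widetilde\E$ denote expectation when $T$ has density proportional to $t^ne^{-t}e^{\Lambda_0(t)}$ on $t\ge n/10$, and put $W=\E[e^{\Lambda_0(T)};T\ge n/10]$. We split \eqref{eq:gamma} at $T=n/10$, and bound the lower range by Proposition~\ref{prop:cluster}(b) and Cauchy's estimate on $|s|=1$. This gives
\begin{equation}\label{eq:q}
\frac{q(y)}{n!}=W\,\widetilde\E\big[(\sigma+a(T))^2+b(T)\big]+O\big((1+\sigma^2)\,0.3^n\big).
\end{equation}

\smallskip
{\em The sign.} Suppose that $y$ lies in the kernel of the linear form $\sigma+\widetilde\E[a(T)]$. Then $\sigma^2=O(n)$ by \eqref{eq:ab}, and $\widetilde\E[(\sigma+a(T))^2]$ is the variance of $a(T)$.

In the variable $u=\log t$, the density is proportional to $e^{\varphi(u)}$ on the half-line $e^u\ge n/10$, where
\[
\varphi(u)=(n+1)u-e^u+\Lambda_0(e^u).
\]
We use Cauchy's estimate on discs of radius $\log2$ in $u$. The first two derivatives of $\Lambda_0(e^u)$ are $O(n\theta)$, and the square of the derivative of $a(e^u)$ is $O(m\theta/n)$. In particular $\varphi''\le-n/20$ when $\theta$ is small. For such a density on an interval, the Brascamp--Lieb inequality \cite{BL} bounds the variance of a function by $20/n$ times the mean square of its derivative. Therefore
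\[
\widetilde\E[(\sigma+a(T))^2]=O(m\theta/n^2).
\]

In the variable $t$, the logarithmic derivative of the density is at most $2n/t-1$, which is at most $-1/2$ for $t\ge4n$. So $\widetilde\E[T]\le4n+2\le6n$, and Jensen's inequality gives $\widetilde\E[T^{-2}]\ge1/(36n^2)$. Substituting these bounds and \eqref{eq:ab} into \eqref{eq:q}, we find
\[
\frac{q(y)}{n!}\le-\frac{Wm}{n^2}\Big(\frac1{18}-O(\theta)\Big)+O(n\,0.3^n).
\]
Here $m\ge1$, $W\ge0.9^n/2$ and $n\ge1/\theta$. So the right side is negative once $\theta$ is at most a small absolute constant.
\end{proof}

\section{Examples showing sharpness}\label{sec:examples}

\begin{example}[A negative coefficient with $\rho$ close to $n/\Delta$]\label{ex:rows}
Let $G_1$ be the first line graph of \cite{MM}. It has $12$ vertices and maximum degree $5$, and $[s_{3333}]X_{G_1}=-64$. Fix $\Delta\ge5$ and $\ell\ge\Delta$. We iterate the construction of \cite{WZZ}. Take the root graph of $G_1$ and $\ell$ stars $K_{1,\Delta}$. Identify a leaf of the first star with a leaf of the root graph, and a leaf of each later star with an unused leaf of the previous star. The resulting line graph $G$ is connected, has $n=12+\ell\Delta$ vertices, and has maximum degree $\Delta$. It consists of $G_1$ and a chain of $\ell$ copies of $K_\Delta$ attached by bridges.

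With $\Delta$ colors, each new clique uses every color once, and it can be colored in $(\Delta-1)(\Delta-1)!$ ways. Hence
\[
X_G(x_1,\ldots,x_\Delta)=\big((\Delta-1)(\Delta-1)!\;x_1\cdots x_\Delta\big)^\ell\,X_{G_1}(x_1,\ldots,x_\Delta).
\]
It follows that $[s_\lambda]X_G<0$ for $\lambda=((\ell+3)^4,\ell^{\Delta-4})$. This shape has $\max(\lambda_1,\lambda_1')=\ell+3<n/\Delta+3$. So Theorem~\ref{thm:schur} fails for every $c>1$.
\end{example}

\begin{example}[The other two thresholds]
Let $G$ be a disjoint union of cliques of sizes between $4\sqrt n/\log n$ and $8\sqrt n/\log n$. Its independence number is at most $\frac14\sqrt n\log n$. By \eqref{eq:EL}, almost all of its Schur coefficients are zero. So the degree bound in Corollary~\ref{cor:almost}(a) has the right order.

Next let $\Delta\ge3$, and let $G$ be the disjoint union of a claw and $\ell$ copies of $K_{\Delta+1}$. All exponents in $X_G(x_1,\ldots,x_{\Delta+1})$ are at most $\ell+3<n/\Delta+3$. The support contains $(\ell+3,\ell+1,\ell,\ldots,\ell)$ and $(\ell+1,\ell+3,\ell,\ldots,\ell)$, but not their midpoint. So for $c>1$ the polynomial in Theorem~\ref{thm:lorentz} need not even be SNP.
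\end{example}

Long rows are an evident obstacle, since they call for large independent sets. It is less evident that columns should matter.

\begin{example}[The condition on columns cannot be dropped]\label{ex:columns}
For each $\eta>0$ we show that there are arbitrarily large graphs with $n=2k$ vertices, $\Delta\le3\eta k$, and $[s_{(2^k)}]X_G<0$.

Fix $N\ge3$ with $N>2/\eta$. Let $\Gamma$ consist of three disjoint $N$-cycles and a vertex $o$ joined to one vertex of each cycle. Let $\Gamma_\beta$ be obtained by replacing each vertex $v$ by a clique of size $\beta_v\ge0$. Put $I(t)=\sum_S\prod_{v\in S}(-ty_v)$, where $S$ runs over the independent sets of $\Gamma$, and write $1/I(t)=\sum_jH_jt^j$. The polynomials $H_j(y)$ count heaps of pieces, so their coefficients are nonnegative \cite{CF}. As in \cite{St98}, we have $\sum_\beta X_{\Gamma_\beta}y^\beta/\beta!=\prod_iI(-x_i)$. The dual Cauchy and Jacobi--Trudi identities then give
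\[
\sum_{|\beta|=2k}[s_{(2^k)}]X_{\Gamma_\beta}\,\frac{y^\beta}{\beta!}=H_k^2-H_{k-1}H_{k+1}.
\]
Let $F_k^\pm$ be the coefficient of $y_o^1$ in $H_k^2\pm H_{k-1}H_{k+1}$. The coefficients of $F_k^+$ bound those of $F_k^-$ in absolute value.

Set $y_v=1$ for all $v\ne o$. Then $I=P^3-y_otQ^3$, where $P$ and $Q$ are the corresponding polynomials for the $N$-cycle and for the path on $N-1$ vertices. The zeros of $P$ and of $Q$ are simple and positive. The least zero of $P$ is $t_0=1/(4\cos^2\frac{\pi}{2N})$ and that of $Q$ is $1/(4\cos^2\frac{\pi}{N+1})$, so $Q(t_0)>0$. Modulo $y_o^2$ we have $1/I=P^{-3}+y_otQ^3P^{-6}$. Up to exponentially small errors, $t_0^jH_j$ is therefore $a(j)+y_ob(j)$, where $a$ and $b$ are polynomials of degrees $2$ and $5$ with positive leading coefficients $a_2$ and $b_5$. Hence
\[
t_0^{2k}F_k^-(1,\ldots,1)=2a(k)b(k)-a(k-1)b(k+1)-a(k+1)b(k-1)+o(1)\sim-2a_2b_5k^5.
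\]

Now fix a vertex $v\ne o$ and increase $y_v$ to $y>1$. By symmetry and homogeneity, the least zero for its cycle becomes $t_0\,y^{-1/N+o(1)}$ as $y\to1$. Since $2/N<\eta$, we can fix $y$ near $1$ and $\eta'<\eta$ such that the value of $F_k^+$ at this point is at most $t_0^{-2k}y^{\eta'k}$ for large $k$. So the monomials of $F_k^-$ with $\beta_v>\eta k$ contribute $o(t_0^{-2k})$ in absolute value to $F_k^-(1,\ldots,1)$. For large $k$, some $\beta$ with $\beta_o=1$ and all other $\beta_v\le\eta k$ must therefore have a negative coefficient. The graph $G=\Gamma_\beta$ has the required properties.
\end{example}

\begin{remark}
The graphs in Example~\ref{ex:columns} are built from a graph that contains a claw. We do not know whether the condition on columns is needed for claw-free graphs, or for graphs of fixed maximum degree and large order. We also do not know the best value of $c$ in either theorem.
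\end{remark}

\section{How these results were found}

The counterexamples of \cite{MM} occur at a shape with as few rows as the chromatic number permits. This suggested looking at the opposite extreme. For a shape with short rows and columns, the character ratio $\chi^\lambda/f^\lambda$ is small on each cycle and nearly multiplicative over cycles. Equation \eqref{eq:power} then resembles the chromatic polynomial at a large argument, which is nonzero by \cite{So}. The obstacle is that the termwise estimate of the genus expansion is useful only up to order about $\rho$, while \eqref{eq:power} involves all orders up to $n$. The approximate inverse in Proposition~\ref{prop:zerofree} was introduced to close this gap. The proofs use no computer calculation, apart from the value $-64$ quoted from \cite{MM} in Example~\ref{ex:rows}.

\end{document}
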